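# Critical Aging in the Dissipative Quantum $p=2$ Spherical Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the long-time dynamics of the disordered quantum $p=2$ spherical model after a quench onto its critical surface, at any nonzero coupling to an Ohmic bath. Inertia and the full quantum noise are kept, and no scaling or weak-ergodicity-breaking ansatz is used. At zero temperature the aging correlation decays as $\ln t/(t+t')^{3/2}$, with an amplitude that we find exactly, so that simple aging fails. At every positive temperature the classical critical scaling functions hold.

## I. INTRODUCTION

A basic question about quantum glasses is whether quantum fluctuations can change the slowest part of their relaxation. Rokni and Chandra [1] studied it in the quantum $p=2$ spherical model coupled to an Ohmic bath. They assumed that the Lagrange multiplier saturates and that ergodicity is weakly broken. From this they obtained the stationary Green functions and the boundary between the paramagnetic and coarsened phases. They left open whether quantum criticality produces slow relaxation that the classical model lacks.

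The classical overdamped model is well understood, because its constraint reduces to a linear Volterra equation [2,3]. Its critical scaling functions were given by Godrèche and Luck [4]. Inertia and quantum noise both spoil this reduction. For the coarsened phase, Aron, Biroli and Cugliandolo [5] argued by a low-frequency expansion, supported by numerics, that the classical scaling function survives.

The closest work on quantum critical quenches concerns the large-$n$ $O(n)$ model, whose spectral edge in $d=3$ matches ours. Gagel, Orth and Schmalian [6] constructed scaling solutions at and below the upper critical dimension, which is $d=2$ for an Ohmic bath. They noted that their anomalous exponent vanishes above it. Wald, Henkel and Gambassi [7] treated general $d$, with inertia dropped and the noise regularized. For $d=3$ and short-range initial correlations, their tabulated exponents correspond to $C=t'^{-3/2}f(t/t')$.

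Here we derive the critical dynamics from the full equations of the model. At $T=0$, and at fixed $t/t'>1$, the correlation is

$$
C(t,t')\simeq\sqrt{\frac{\gamma}{2\pi^3J^3}}\;\frac{\ln t}{(t+t')^{3/2}},
$$

where $\gamma$ is the spin-bath coupling and $J$ is the interaction strength. The power agrees with Ref. [7], but it carries a logarithm, although the model is above its upper critical dimension. We also find the exact decay of the Lagrange multiplier at $T=0$, and we prove that the functions of Ref. [4] hold on the rest of the critical surface.

Section II defines the quench and states the results. Section III shows that the equations have a unique bounded solution, and Section IV shows that the multiplier converges. Section V bounds its rate of convergence. Section VI derives the aging functions, which are discussed in Section VII.

## II. FORMULATION OF THE PROBLEM

The spin Hamiltonian is

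$$
\mathcal H=\frac{\boldsymbol\pi^2}{2m}+\sum_{i<j}J_{ij}s_is_j+\frac12z(t)\,\mathbf s^2 ,
$$

with independent centered Gaussian couplings of variance $J^2/N$. We take $N\to\infty$ and $\hbar=k_B=1$. Each spin couples linearly to an oscillator bath with temperature $T$ and spectral density $\gamma\omega/\pi$. As in Ref. [1], the cutoff is removed and the static shift is absorbed into a renormalized multiplier $\bar z$. We write $\eta=2\gamma$ and $r(t)=\bar z(t)-2J$.

For $t<0$ the couplings $J_{ij}$ are off. Each spin is then in equilibrium with its bath, at the unique multiplier $z_0>0$ for which $\langle s_i^2\rangle=1$. This state is uncorrelated with the disorder. The couplings are switched on at $t=0$.

In the eigenbasis of $J_{ij}$, each mode obeys a quantum Langevin equation [5,8],

$$
A_\epsilon s\equiv m\ddot s+\eta\dot s+k_\epsilon(t)s=\xi,\qquad
k_\epsilon(t)=\begin{cases}z_0,&t<0,\\ \epsilon+r(t),&t\ge0.\end{cases}\tag{1}
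$$

The label $\epsilon\in[0,4J]$ has density $\rho(\epsilon)=\sqrt{\epsilon(4J-\epsilon)}/2\pi J^2$. An overline denotes the average over $\rho$.

The symmetrized noise spectrum is $\eta\omega n(\omega)$, with $n=\coth(\omega/2T)$. It defines a scalar product on functions of time, whose norm is

$$
\|f\|^2=\int\frac{d\omega}{2\pi}\,\eta\omega n|\hat f|^2
=2\eta T\!\int\! f^2+\frac\eta2\iint \mathcal N(u-u')[f(u)-f(u')]^2du\,du' .\tag{2}
$$

Here $\mathcal N(\tau)=\pi T^2/\sinh^2\pi T\tau$, which equals $1/\pi\tau^2$ at $T=0$.

Let $G_\epsilon(t,u)$ be the retarded Green function of $A_\epsilon$, and let $V_\epsilon=\partial_tG_\epsilon$. From now on $s_\epsilon(t)$ denotes the function $G_\epsilon(t,\cdot)$. The response, the correlation and the constraint are

$$
R(t,t')=\overline{G_\epsilon(t,t')},\qquad
C(t,t')=\overline{\langle s_\epsilon(t),s_\epsilon(t')\rangle},\qquad C(t,t)=1.\tag{3}
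$$

The functions $G^{\rm r}=-R$ and $G^{\rm s}=-2iC$ obey the Dyson equations of Ref. [1], with the interaction switched on at $t=0$. This follows from the resolvent identity and the semicircle identity

$$
\overline{(\epsilon-2J)f}=J^2\iint\rho(\epsilon)\rho(\epsilon')\frac{f(\epsilon)-f(\epsilon')}{\epsilon-\epsilon'}\,d\epsilon\,d\epsilon' .
$$

A superscript $0$ marks the stationary mode with $k\equiv\epsilon$. Its correlation is $C^0_\epsilon(\tau)$, and its variance is

$$
c^0_\epsilon=T\sum_{\nu\in2\pi T\mathbb Z}\frac1{m\nu^2+\eta|\nu|+\epsilon}
=\begin{cases}T/\epsilon+O(1),&T>0,\\ (\pi\eta)^{-1}\ln(1/\epsilon)+O(1),&T=0,\end{cases}\tag{4}
$$

where the sum becomes an integral at $T=0$. Put $C_{\rm st}=\overline{C^0_\epsilon}$ and $I(r)=\overline{c^0_{\epsilon+r}}$. The Edwards-Anderson parameter of Ref. [1] is $q=1-I(0)$, so the critical surface is

$$I(0)=1.\tag{5}$$

As $m$ grows, $I(0)$ falls from infinity to $T/J$. There is thus exactly one critical mass for each $\gamma>0$ and $0\le T<J$.

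We prove the following at every such point. Equations (1)–(3) have a unique locally bounded solution $r(t)$. It tends to zero, and $C(t,t')-C_{\rm st}(t-t')\to0$ uniformly for $t\ge t'\to\infty$. The aging behavior is that of Table I.

**TABLE I.** Aging on the critical surface. Here $R_0=\sqrt{\gamma/2\pi J^3}$, and $\simeq$ means that the ratio tends to one.

| | Temperature | Result | Limit |
|---|---|---|---|
| (A) | $T=0$ | $C-C_{\rm st}\simeq\dfrac{R_0}{\pi}\dfrac{\ln t}{(t+t')^{3/2}}$ | $t-t'\to\infty$, $t/t'$ bounded |
| (B) | $T=0$ | $\bar z-2J\simeq\dfrac{R_0}{\pi[-I'(0)]}\dfrac{\ln t}{(2t)^{3/2}}$ | $t\to\infty$ |
| (C) | $T=0$ | $R\simeq R_0(t-t')^{-3/2}$ | $t',\,t-t'\to\infty$ |
| (D) | $T>0$ | $C\simeq\dfrac{4TR_0\,t^{1/4}t'^{3/4}}{(t+t')\sqrt{t-t'}}$ | $t'\to\infty$, $t/t'>1$ fixed |
| (E) | $T>0$ | $\bar z-2J=O(1/t)$ | $t\to\infty$ |
| (F) | $T>0$ | $R\simeq R_0(t/t')^{1/4}(t-t')^{-3/2}$ | $t',\,t-t'\to\infty$ |

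In the derivations we set $m=1$ by a choice of the unit of time, which leaves Table I unchanged. The sign $\lesssim$ hides constants that are independent of the times and of $\epsilon$. The letter $\mu$ denotes a small positive constant that may change from line to line.

## III. THE EQUATIONS FOR THE EQUAL-TIME MOMENTS

The velocity variance diverges logarithmically for a strictly Ohmic bath, so we first regularize it. Set $\mathcal N(\tau)=0$ for $|\tau|<\sigma$, and differentiate $c=\langle G,G\rangle$, $b=\langle G,V\rangle$ and $\langle V,V\rangle$ in $t$. Then choose $0<\tau_0\le1$, subtract $\eta\int_\sigma^\infty\mathcal N\min(\tau,\tau_0)\,d\tau$ from $\langle V,V\rangle$, and call the difference $e$. The limit $\sigma\to0$ gives

$$
\dot c=2b,\qquad \dot b=e-\eta b-kc+\alpha,\qquad \dot e=-2\eta e-2kb+2\beta,\tag{6}
$$

$$
\begin{aligned}
\alpha&=-\eta\int_0^\infty\mathcal N(\tau)\,[G-\min(\tau,\tau_0)]\,d\tau,\\
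\beta&=\eta T+\eta\int_0^\infty\mathcal N(\tau)\,[1-V-\eta\min(\tau,\tau_0)]\,d\tau .
\end{aligned}\tag{7}
$$

Here $G$ and $V$ are evaluated at $(t,t-\tau)$. Both brackets are $O(\tau^2)$ at small $\tau$, so the integrals converge.

Let $\mathcal N_1(\tau)=\int_\tau^\infty\mathcal N\le1/\pi\tau$. Keeping in (2) only the pairs $u,u'$ on opposite sides of $t$, we obtain

$$
c\ge\eta\int_0^\infty\mathcal N_1G^2d\tau,\qquad
e\ge\eta\int_{\tau_0}^\infty\mathcal N_1V^2d\tau+\eta\int_0^{\tau_0}\mathcal N_1(V^2-1)\,d\tau .\tag{8}
$$

The constraint says that $\bar c=1$, and hence $\bar b=0$. Equations (6) then give

$$
r=\bar e+\bar\alpha-\overline{\epsilon c},\qquad
\dot{\mathcal E}=-2\eta\bar e+2\bar\beta,\qquad \mathcal E\equiv\bar e+\overline{\epsilon c}.\tag{9}
$$

Conversely, the first of Eqs. (9) implies $(\partial_t^2+\eta\partial_t+2r)(\bar c-1)=0$ with zero initial data. It is therefore equivalent to the constraint.

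Suppose that two bounded multipliers agree up to $t_1$, and differ by at most $\Delta$ on $[t_1,t_1+d]$. By the resolvent identity, their $G$ and $V$ differ by $O[\Delta\min(d,\tau)\min(\tau,1)]$. The expression for $r$ in (9) then changes by $O(\Delta\,d\ln d^{-1})$. It is a contraction for small $d$, so there is a unique solution, which is continuous and can be continued as long as it stays bounded.

To bound it on $[0,t_1]$, fix a large $L$ and put

$$
M=\max\{z_0,\ \eta^2,\ L^2,\ 4J+\sup|r|\},\qquad\tau_0=L/\sqrt M .
$$

Let $B$ denote constants independent of $L$, $M$ and $t_1$, and $B_L$ constants that may depend on $L$. For $\tau\le\tau_0$, Gronwall's inequality gives

$$
|G-\tau|\le B_L\sqrt M\,\tau^2,\qquad |V-1+\eta\tau|\le B_LM\tau^2 .
$$

For $\tau\ge\tau_0$ we use the Schwarz inequality with (8). Since $\mathcal N/\mathcal N_1\le2\pi T+1/\tau$, we have $\int_{\tau_0}^\infty\mathcal N^2/\mathcal N_1\le B/\tau_0^2$. It follows that

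$$
e\ge-B_L,\qquad|\bar\alpha|\le B_L\sqrt M,\qquad
|\bar\beta|\le B_L\sqrt M+\frac{B\sqrt M}{L}\sqrt{\bar e+B_L}.
$$

Thus $\dot{\mathcal E}\le-\eta\mathcal E+BM/L^2+B_L\sqrt M$, while $\mathcal E(0)=O(\ln M)$. Equation (9) now yields

$$
\sup|r|\le BM/L^2+B_L\sqrt M .
$$

Choosing $L^2>2B$ bounds $M$ independently of $t_1$. The solution is global and bounded.

From now on $\tau_0=1$. By these estimates and (6), the averages of $c$, $|b|$, $|e|$, $|\alpha|$ and $|\beta|$ are bounded in time. The ranges $\tau<1/L$ and $\tau>L$ in (7) contribute $O(L^{-1/2})$ in $L^1(\rho)$, uniformly in $t$. The remaining range is Lipschitz in $t$. Hence, by (9), $r$ is uniformly continuous.

## IV. STATIONARY REGIME

We now show that $r\to0$. The idea that a finite radiated energy forces convergence is familiar for a classical oscillator attached to a string [9]. At $T>0$ the bath also supplies energy, and we handle this by a comparison with $T=0$.

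### A. The work done on a mode

Fix $t_1$, and reset the stiffness to $z_0$ after $t_1$. Then $p(t)=k_\epsilon(t)-z_0$ is a cyclic perturbation, and it does the work $\mathcal W_\epsilon=-\int p\,b\,dt$. Because $\bar b=0$,

$$
\overline{\mathcal W}=\tfrac12\left[2J-\overline{\epsilon c}(t_1)\right]\le J.\tag{10}
$$

Let $\chi(\omega)=(z_0-\omega^2-i\eta\omega)^{-1}$. The response to a force $e^{-i\omega't}$ is $\psi=\chi(\omega')e^{-i\omega't}+\psi_{\rm sc}$. The scattered part has Fourier transform $\Gamma(\omega,\omega')=\chi(\omega)\hat F(\omega)$, where $F=-p\psi$. At fixed $t_1$ we have $\Gamma=O(|\chi(\omega)\chi(\omega')|)$, so the integrals below converge absolutely.

Since $\int F^*\psi\,dt$ is real,

$$
\eta\int\frac{d\omega}{2\pi}\,\omega|\Gamma(\omega,\omega')|^2=-{\rm Im}\,[\chi(\omega')\hat F^*(\omega')].\tag{11}
$$

We use this in ${\rm Re}\int F^*\dot\psi\,dt$ and integrate over the noise spectrum. The result is

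$$
\mathcal W=\eta^2\iint\frac{d\omega\,d\omega'}{(2\pi)^2}\,\omega\omega'(\omega-\omega')\,n(\omega')\,|\Gamma(\omega,\omega')|^2 .\tag{12}
$$

Write $n(\omega)={\rm sgn}(\omega)[1+\nu(|\omega|)]$, where $\nu$ is nonnegative and decreasing.

The part of $\mathcal W$ due to $\nu$ is nonnegative. This is a form of Gaussian passivity [10], and we include the argument. By the Dyson equation, $\mathcal W$ depends continuously on the prequench response, the prequench correlation and their first derivatives on $[0,t_1]$. These are uniformly approximated by Riemann sums over the spectral measure $(2/\pi)\,{\rm Im}\chi\,d\omega$. It therefore suffices to treat finitely many oscillators, with increasing frequencies $\omega_j$ and decreasing mean actions $\nu_j/2$.

The perturbation acts on these oscillators by a Bogoliubov transformation, whose normal block $S$ obeys $S^\dagger S\ge1$. The energy gain is at least

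$$
\tfrac12\sum_{ij}\omega_i\nu_j\left(|S_{ij}|^2-\delta_{ij}\right).
$$

Decompose $\omega_i$ and $\nu_j$ into step functions. It remains to show that $\sum_{i>i_0,\,j\le j_0}|S_{ij}|^2\ge j_0-i_0$. Consider the vectors supported on $j\le j_0$ whose image vanishes on $i\le i_0$. They form a space of dimension at least $j_0-i_0$, and $S$ shortens none of them. This proves the inequality.

For the vacuum part, note that the right side of (11) depends only on the diagonal of $\Gamma$. Reversing the protocol in time transposes $\Gamma$. Hence (11) also holds with the arguments of $\Gamma$ exchanged, which gives $\iint\omega\omega'(|\omega|-|\omega'|)|\Gamma|^2=0$. Subtracting this from the vacuum part of (12), we find at every temperature

$$
\mathcal W\ge2\eta^2\iint_{\omega\omega'<0}\frac{d\omega\,d\omega'}{(2\pi)^2}\,\omega^2|\omega'|\,|\Gamma(\omega,\omega')|^2 .\tag{13}
$$

### B. Convergence of the multiplier

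By (10), (13) and Fatou's lemma, $\liminf_{t_1\to\infty}\mathcal W_\epsilon$ is finite for almost every $\epsilon$. Fix such an $\epsilon$, and let $\mathsf H$ be the Hilbert transform. For smooth $\phi$ supported in $(0,t_1)$,

$$
\int(A^T\phi)\,[G,\mathsf H]\,(A\phi)\,dt=\int\phi\,[\mathsf H,k]\,\phi\,dt=-2\int r\,\phi\,\mathsf H\phi\,dt .\tag{14}
$$

The Fourier kernel of $[G,\mathsf H]$ has modulus $2|\Gamma|$ for $\omega\omega'<0$ and vanishes elsewhere.

Take functions $\phi_j$, bounded in $C^2$ and supported in disjoint intervals of a fixed length, with $\int k\phi_j=0$. Then $A\phi_j$ and $A^T\phi_j$ have zero mean. The functions $\widehat{A\phi_j}/|\omega'|^{1/2}$ are therefore bounded in $L^2$. The functions $\widehat{A^T\phi_j}/\omega$ are bounded and mutually orthogonal, because they are transforms of primitives with disjoint supports. Bessel's inequality with (13) and (14) gives

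$$
\sum_j\Big|\int r\,\phi_j\,\mathsf H\phi_j\,dt\Big|^2<\infty.\tag{15}
$$

Since $r$ is bounded and uniformly continuous, every sequence of translates $r(t_j+\cdot)$ with $t_j\to\infty$ has a locally uniform subsequential limit $r_*$. Let $\phi$ be a test function with $\int(\epsilon+r_*)\phi=0$. A correction that tends to zero makes its translates admissible in (15). So the quadratic form $\int r_*\phi\,\mathsf H\phi$ vanishes on this hyperplane.

If $r_*$ were not constant, different values of $\epsilon$ would give different hyperplanes. A quadratic form that vanishes on three distinct hyperplanes is zero. But its kernel is proportional to $[r_*(t)-r_*(t')]/(t-t')$. Hence $r_*$ is constant.

Along the sequence, $G_\epsilon(t_j,t_j-\tau)$ tends to the Green function with stiffness $\epsilon+r_*$. If $r_*<0$, this function grows exponentially for small $\epsilon$, and Fatou's lemma in (2) contradicts $\bar c=1$.

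If $r_*>0$, the limiting homogeneous system (6) is exponentially stable, uniformly in $\epsilon$. By the last paragraph of Section III, the moments are bounded in $L^1(\rho)$, and $\alpha,\beta$ converge there to their stationary values. Integrate (6) from $t_j-L$ to $t_j$, and let first $j$ and then $L$ tend to infinity. This gives $1=I(r_*)<I(0)$, which contradicts (5). Therefore $r\to0$.

Finally, $s(t)-s^0(t)$ tends to zero at each fixed lag, and $\overline{\|s\|^2}=\overline{\|s^0\|^2}=1$. By (2), these are $L^2$ norms of linear expressions in $s$ and $s^0$. Pointwise convergence with equal norms implies $\overline{\|s-s^0\|^2}\to0$. Thus $C-C_{\rm st}\to0$ uniformly. The limit obeys the quantum fluctuation-dissipation theorem, since each stationary mode does.

## V. THE LAGRANGE MULTIPLIER

### A. The slow modes

Move the origin of time to a point after which $|r|$ is sufficiently small. This does not affect Table I. Define

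$$
\dot\lambda=r-\eta\lambda+\lambda^2,\quad\lambda(0)=0,\qquad
w=e^{\int_0^t\lambda},\qquad g=w^2,\qquad\eta_t=\eta-2\lambda .
$$

Then $\lambda$ stays small and tends to zero, and

$$
A_\epsilon(f/w)=w^{-1}(\ddot f+\eta_t\dot f+\epsilon f).
$$

The varying friction is absorbed by a clock $\theta(t)$, defined by $\ddot\theta=\eta-\eta_t\dot\theta$, $\theta(0)=0$ and $\dot\theta(0)=1$. It satisfies $\dot\theta\to1$ and $\ddot\theta\to0$. Put

$$
E(t,u)=e^{-\epsilon[\theta(t)-\theta(u)]/\eta},\qquad
\ell(u)=\int_u^\infty\exp\Big(-\int_u^v\eta_t\,dt\Big)dv\ \longrightarrow\ \frac1\eta .
$$

With $\tau=t-u\ge0$, the fundamental matrix of the equation for $f$ is

$$
\Phi(t,u)=E(t,u)\begin{pmatrix}1&\ell(u)\\0&0\end{pmatrix}+O(\epsilon e^{-\mu\epsilon\tau})+O(e^{-\mu\tau}),\tag{16}
$$

and the last error is absent from the first column.

To see this for small $\epsilon$, solve $\dot d=\epsilon-\eta_td+d^2$ with $d(0)=\epsilon/\eta$. Then $d=\epsilon\dot\theta/\eta+O(\epsilon^2)$, and the operator factorizes as $(\partial_t+\eta_t-d)(\partial_t+d)$. Two integrations give (16). For $\epsilon$ bounded away from zero, (16) only asserts exponential stability, which holds because $\lambda$ is small.

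The Green function is

$$
w(t)G(t,u)=\begin{cases}w(u)\,\Phi_{12}(t,u),&u\ge0,\\
\Phi_{11}(t,0)G(0,u)+\Phi_{12}(t,0)V(0,u),&u<0,\end{cases}\tag{17}
$$

where $G(0,u)$ and $V(0,u)$ decay exponentially as $u\to-\infty$. The edge of the spectrum gives

$$
P(\tau)\equiv\overline{e^{-\epsilon\tau/\eta}}\simeq\eta R_0\tau^{-3/2}.
$$

Hence, for $t',\,t-t'\to\infty$,

$$
R(t,t')\simeq\frac{w(t')}{w(t)}\,R_0\,(t-t')^{-3/2}.\tag{18}
$$

For $\epsilon=x/t$ with $x$ and $u$ fixed, (17) tends to $e^{-x/\eta}W(u)$. The profile $W$ equals $w\ell>0$ for $u\ge0$ and vanishes at $-\infty$, so it is not constant. Fatou's lemma in (2) gives

$$
\liminf_{t\to\infty}\,g(t)\,c_{x/t}(t)\ge e^{-2x/\eta}\|W\|^2>0 .\tag{19}
$$

### B. Reduction to a convolution equation

Let $y=gr$ and $h=|y|+|\dot g|$. Write $\delta G=G-G^0$, and similarly for $V$, $\alpha$ and $\beta$. For $0\le u\le t$,

$$
\delta G(t,u)=-\int_u^tG(t,v)\,r(v)\,G^0(v-u)\,dv .\tag{20}
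$$

We claim that

$$
g(t)\left[\frac{|\delta G|}{\min(\tau,1)^2}+\frac{|\delta V|}{\min(\tau,1)}\right]\lesssim e^{-\mu\epsilon\tau}\int_u^th(v)\,dv.\tag{21}
$$

If $w(v)\ge w(t)/2$ throughout $[u,t]$, this follows from (16), (17) and (20). Otherwise $\tau\ge1$ and $g(t)+g(u)\lesssim\int_u^t|\dot g|$. In that case (21) follows by bounding the exact and stationary functions separately.

Next define

$$
D=g\,\big(c-c^0,\ \ b+\lambda c,\ \ e-e^0+2\lambda b+\lambda^2c\big).
$$

Using (6) and the stationary relations $e^0+\alpha^0=\epsilon c^0$ and $\beta^0=\eta e^0$, we find exactly

$$
\begin{aligned}
\dot D_1&=2D_2-\dot g\,c^0,\\
\dot D_2&=D_3-\eta_tD_2-\epsilon D_1+g\,\delta\alpha,\\
\dot D_3&=-2\eta_tD_3-2\epsilon D_2+\dot g\,\epsilon c^0+2g(\delta\beta+\lambda\,\delta\alpha).
\end{aligned}\tag{22}
$$

On the critical surface $\overline{D_1}=0$ and $\overline{D_2}=\dot g/2$. We average the second equation and add $\overline{D_1}=0$ to obtain

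$$
y=\overline{D_3+(1-\epsilon)D_1+g\,\delta\alpha}-g\lambda^2 .\tag{23}
$$

The propagator $U$ of (22) is the symmetric square of $\Phi$. By (16), $|U|\lesssim e^{-\mu\epsilon\tau}$, and its first column is $E^2(1,0,0)^T+O(\epsilon e^{-\mu\epsilon\tau})$. Also $\epsilon c^0$ is bounded, and $D(0)=(-c^0,0,0)+O(1)$. Variation of constants gives

$$
\begin{aligned}
D(t)&=-c^0\Big[E(t,0)^2+\int_0^tE(t,u)^2dg(u)\Big](1,0,0)+D^{\rm reg}(t),\\
|D^{\rm reg}|&\lesssim e^{-\mu\epsilon t}+\int_0^te^{-\mu\epsilon(t-u)}\big(|\dot g|+g|\delta\alpha|+g|\delta\beta|\big)du .
\end{aligned}\tag{24}
$$

We now regard functions of time as functions of $\theta$, with a prime for $d/d\theta$ and a star for convolution on $[0,\theta]$. Define

$$
\zeta=\tfrac12(g''+\eta g'),\qquad Q(\theta)=\overline{c^0e^{-2\epsilon\theta/\eta}},\qquad
\kappa(\theta)=(2+\theta)^{-3/2}\times\begin{cases}\ln(2+\theta),&T=0,\\1,&T>0.\end{cases}
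$$

Then $g'=2e^{-\eta\theta}*\zeta$. Since $2y=\ddot g+(\eta-3\lambda)\dot g$, we also have $y=\zeta+o(1)h$ and $h\lesssim|\zeta|+|g'|$.

The first term of (24) contributes exactly $-Q-Q*g'$ to $\overline{D_1}$. This is the purpose of the clock: $Q$ is not integrable at $T>0$, so this term must be kept without approximation.

To treat the rest of (23), insert (7) and (20), fix a large $L$, and put $\kappa_L(\tau)=\kappa(\max\{\tau,L\})$. The term $g\lambda^2$ is $o(1)|g'|$. The others fall into three groups.

1. *Initial data and source times $u<0$.* By (17), these times contribute $O[e^{-\mu\epsilon t}\mathcal N_1(t)(g+w)]$ to $g\,\delta\alpha$ and $g\,\delta\beta$ for $t\ge1$. Since $g+w\lesssim1+\int_0^th$, the total contribution to (23) is $O[\kappa(t)(1+\int_0^th)]$.

2. *Other terms that reach back before $t-L$.* By (21), $h(v)$ enters $g\,\delta\alpha$ at time $u$ with weight $O[1/(1+u-v)]$, and enters $g\,\delta\beta$ with weight $O[\ln(1+1/(u-v))]$. At $T>0$ both weights also decay exponentially. Their integrals over $u$ are $O[\ln(2+t-v)]$ at $T=0$ and $O(1)$ at $T>0$. The average of the factors $e^{-\mu\epsilon\tau}$ supplies $\max\{t-v,L\}^{-3/2}$. The total is $O[\int_0^t\kappa_L(t-v)h(v)\,dv]$, uniformly in $L$.

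3. *Terms confined to $[t-L,t]$.* On this window $g(v)/g(t)\to1$ and $\dot\theta\to1$, while $G$, $V$ and $U$ converge uniformly to their values at $r=\lambda=0$. These terms therefore equal their linearizations, which have continuous kernels, up to $o(1)\int_{t-L}^th$.

Let $K*\zeta$ be the right side of (23) linearized about the stationary state, with zero initial data. The second estimate applies to this linearization too. Altogether,

$$
|\zeta-K*\zeta+Q|\le o(1)|\zeta|+B\,\kappa_L*|\zeta|+B_L\kappa,\qquad K=-\frac2\eta Q+O(\kappa).\tag{25}
$$

Here $B$ is independent of $L$, and $\int\kappa_L\to0$ as $L\to\infty$.

The kernel $K$ can be computed. In the linearized theory $r=\zeta$, and (20) gives $\overline{\delta c}=-\Pi*\zeta$ with $\Pi=2\overline{G^0C^0}$. Comparison with the linearization of (6) gives, for the Laplace transforms,

$$
1-\hat K(s)=\tfrac12(s^2+\eta s+2)\,\hat\Pi(s).\tag{26}
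$$

For $\tau>0$ we have $G^0C^0=-{\rm Im}\,(C^0-iG^0/2)^2$. This square is the square of an equilibrium Wightman function. Its spectral density is positive at positive frequencies and obeys detailed balance. Therefore

$$
\hat\Pi(s)=\int_0^\infty\frac{\Omega\,\varpi(\Omega)}{\Omega^2+s^2}\,d\Omega ,
$$

where $\varpi$ is bounded below by a continuous positive function, namely the contribution of the modes with $\epsilon\ge J$.

It follows that $\hat\Pi$ is positive for real $s>0$. It has a nonzero imaginary part at all nonreal $s$ with ${\rm Re}\,s\ge0$, boundary values included. So (26) has no zero for ${\rm Re}\,s\ge0$, $s\ne0$. At $T=0$ its value at the origin is the static susceptibility $\hat\Pi(0)=-I'(0)$, which is finite and positive.

### C. The decay estimate

At $T=0$, both $Q$ and $K$ are $O(\kappa)$, and $1-\hat K$ has no zero in the closed right half-plane.

The case $T>0$ can be brought to the same form. By (4),

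$$
\frac2\eta Q(\theta)=\sqrt{\frac a{\pi\theta}}+O(\theta^{-3/2}),\qquad a=\frac{2T^2}{\eta J^3}.\tag{27}
$$

Let $\vartheta(s)=\sqrt{s/(s+a)}$. The functions $\vartheta^{-1}-1$ and $1-\vartheta$ are the transforms of

$$
\frac1\pi\int_0^a\sqrt{\frac{a-x}x}\,e^{-x\theta}dx\qquad\text{and}\qquad\frac1\pi\int_0^a\sqrt{\frac x{a-x}}\,e^{-x\theta}dx .
$$

The first kernel is $2Q/\eta+O(\kappa)$, and the second is $O(\kappa)$. Thus $1-\hat K=\vartheta^{-1}+\hat K_1$ with $K_1=O(\kappa)$.

Apply the operator $\vartheta$ to $\zeta-K*\zeta+Q$. The source $Q$ becomes $O(\kappa)$. The error kernels remain $O(\kappa)$, with arbitrarily small integral. The new symbol is $1+\vartheta\hat K_1$, which equals one at $s=0$ and has no other zero either. We call the new kernel $K$ again.

We now use the Paley-Wiener theorem [11]: if $K\in L^1(0,\infty)$ and $1-\hat K$ has no zero for ${\rm Re}\,s\ge0$, then $(1-\hat K)^{-1}=1+\hat H$ with $H\in L^1(0,\infty)$.

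Truncate $K$ at a large lag, and move its tail into the error. The resolvent of the truncated kernel has an $L^1$ norm that is bounded uniformly in the lag, by a Neumann series. It also decays exponentially, by the same theorem applied to $e^{\mu\theta}$ times the truncated kernel. Taking the lag and $L$ large, we get

$$
|\zeta|\le k_0*|\zeta|+B\kappa,\qquad0\le k_0\lesssim\kappa,\qquad\int k_0\le\tfrac14 .
$$

Integration shows that $\zeta\in L^1$. Now split the convolution at $\theta/2$. The early half is $O(\kappa)$. The late half is at most $(2^{3/2}/4)\,\kappa(\theta)\sup_{[0,\theta]}|\zeta|/\kappa$. Since $2^{3/2}<4$, this supremum is bounded. Hence, at every temperature,

$$
h(t)\lesssim\kappa(t).\tag{28}
$$

In particular $g$ has a finite limit $g_\infty\ge0$.

## VI. AGING ON THE CRITICAL SURFACE

We shall find that $g_\infty>0$ at $T=0$, whereas $g$ decays as $t^{-1/2}$ at $T>0$.

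### A. The $T=0$ line

#### 1. The source of the multiplier

We repeat the derivation of (25), but integrate (22) from $t/2$. The initial term is then

$$
\Sigma(t)=\overline{(1-\epsilon,\,0,\,1)\,U(t,t/2)\,D(t/2)} .
$$

Source times before $t/4$ in (7) contribute $O[t^{-3/2}\sup_{u\ge t/2}w(u)]$. The remaining terms involve $h$ only on $[t/4,t]$. For any $\delta>0$, a sufficiently long truncation $K^{\rm tr}$ therefore gives, at large $t$,

$$
|\zeta-K^{\rm tr}*\zeta-\Sigma|\le\delta\sup_{[t/4,t]}h+Bt^{-3/2}\sup_{u\ge t/2}w(u).\tag{29}
$$

Let $\varrho$ be either $(2+t)^{-3/2}$ or $\kappa$. Suppose that $\Sigma/\varrho\to\Sigma_*$ and that the last term of (29) is $o(\varrho)$. Then

$$
\zeta/\varrho\to\Sigma_*/\hat\Pi(0).\tag{30}
$$

Indeed, applying the exponentially decaying resolvent to (29) gives $|\zeta|/\varrho\le O(1)+O(\delta)\sup_{[0,t]}|\zeta|/\varrho$. So $\zeta/\varrho$ is bounded. The same formula then puts all its limit points within $O(\delta)$ of $\Sigma_*/[1-\hat K^{\rm tr}(0)]$. Letting $\delta\to0$ and removing the truncation proves (30).

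We also need a bound on the sources in (22). Splitting the source times in (7) at $u/2$, and using (21) and (28), we obtain for large $u$

$$
g(u)\big(|\delta\alpha|+|\delta\beta|\big)\lesssim\kappa(u)\ln u+w(u)/u .\tag{31}
$$

#### 2. Positivity of $g_\infty$

Suppose that $g_\infty=0$. By (28), $g\lesssim t^{-2/5}$, so (31) is integrable. The bracket in (24) differs from $g(t)E(t,0)^2$ by at most a constant times $\int\min(1,\epsilon u)\kappa(u)\,du$. It is therefore $O(t^{-2/5}+\epsilon^{2/5})$.

For $\epsilon=x/t$, the terms of $D$ that contain $c^0$ thus tend to zero, and $|D|\lesssim\ln(2+1/x)$. By (16), $U(t,u)$ tends to $e^{-2x/\eta}$ times a matrix that is independent of $x$ and has only its first row nonzero. Dominated convergence in the variation-of-constants formula gives

$$
D_{x/t}(t)\to e^{-2x/\eta}(A_0,0,0).
$$

Since $gc^0\to0$, Eq. (19) shows that $A_0>0$. Hence $\Sigma\simeq A_0P(2t)$.

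By (30), $t^{3/2}\zeta$ has a positive limit. Then $g'=2e^{-\eta\theta}*\zeta$ is eventually positive. This is impossible for a positive function that tends to zero.

Therefore $g_\infty>0$ and $r=O(\kappa)$. Equation (18) gives (C).

#### 3. The correlation

Put $\Lambda=\ln(2+1/\epsilon)$. The stationary mode has the spectrum $\eta|\omega|/[(\epsilon-\omega^2)^2+\eta^2\omega^2]$, whose denominator is comparable to $\epsilon^2+\omega^2+\omega^4$. Direct integration, and one or two integrations by parts, give

$$
\|s^0(v)-s^0(0)\|^2\lesssim\ln(2+v),\qquad
|C^0_\epsilon(\tau)|\lesssim\min\{\Lambda,\ |\epsilon\tau|^{-1},\ |\epsilon\tau|^{-2}\}.\tag{32}
$$

In particular $C_{\rm st}(\tau)=O(\tau^{-3/2})$.

The difference $X(t)=s(t)-s^0(t)$ obeys $A_\epsilon X=-rs^0$, so that

$$
X(t)=\frac{\Phi_{11}(t,0)}{w(t)}[s(0)-s^0(0)]+G(t,0)\dot X(0)-\int_0^tG(t,v)\,r(v)\,s^0(v)\,dv .\tag{33}
$$

The functions $s(0)$ and $\dot X(0)=\delta V(0,\cdot)$ are bounded in the Sobolev space $H^1$, and hence in the norm (2), uniformly in $\epsilon$.

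In the integral write $s^0(v)=s^0(0)+[s^0(v)-s^0(0)]$. This splits $X$ as $a_\epsilon(t)s^0(0)+\tilde X$. By (16), (17), (32) and $r=O(\kappa)$,

$$
|a_\epsilon|+\|\tilde X\|\lesssim e^{-\mu\epsilon t}+t^{-4/3}\min(t,1/\epsilon).\tag{34}
$$

Thus $\overline{\|\tilde X\|^2}=O(t^{-3/2})$.

The coefficient $a_\epsilon$ solves $A_\epsilon a_\epsilon=-r$, with $a_\epsilon(0)=-1$ and $\dot a_\epsilon(0)=0$. Therefore

$$
a_\epsilon(t)=-1+\epsilon\int_0^tG(t,v)\,dv\ \longrightarrow\ -e^{-x/\eta}\qquad(\epsilon=x/t).
$$

All dependence on the early history of $r$ has cancelled. Since $\|s^0(0)\|^2=c^0_\epsilon\simeq(\pi\eta)^{-1}\ln t$ for these modes, dominated convergence with (34) gives

$$
\overline{\langle X(t),X(t')\rangle}\simeq\frac{\ln t}{\pi\eta}\,P(t+t')\tag{35}
$$

whenever $t$ and $t'$ are comparable.

It remains to bound the cross terms. Pair (33) with $s^0(t')$, for either order of the two times, and split the integral at $\min(t,t')/2$. The Schwarz inequality and (32) yield

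$$
|\langle X(t),s^0(t')\rangle|\lesssim e^{-\mu\epsilon t}\Big[\sqrt\Lambda+\frac1{\epsilon t}\Big]
+\kappa(t)\int_0^te^{-\mu\epsilon\tau}|C^0_\epsilon(t'-t+\tau)|\,d\tau .\tag{36}
$$

The first term averages to $O(t^{-3/2}\sqrt{\ln t})$. The integrand of the second is dominated by $\Lambda e^{-\mu\epsilon\tau}$, which is integrable against $\rho\,d\epsilon\,d\tau$. It tends to zero pointwise as $|t-t'|\to\infty$. The cross terms are therefore $o(\kappa)$, and (35) proves (A).

#### 4. The multiplier

Take $t'=t$ and $\epsilon=x/t$. The right side of (36) is $o(\ln t)$, and so

$$
D_1=g\big(\|X\|^2+2\langle X,s^0\rangle\big)\simeq g_\infty e^{-2x/\eta}\,\frac{\ln t}{\pi\eta}.
$$

The lower two rows of $U$ are $O(\epsilon+e^{-\mu\tau})$. With (31), this shows that $D_2$ and $D_3$ are $o(\ln t)$. Equations (24) and (31) also give the dominating bound $|D|\lesssim\Lambda+\ln t$. Hence

$$
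\Sigma(t)\simeq g_\infty\,\frac{\ln t}{\pi\eta}\,P(2t).
$$

Equation (30), with $\varrho=\kappa$ and $r\simeq\zeta/g_\infty$, proves (B).

### B. Finite $T$

Here the amplitude of $g$ is fixed by an almost conserved quantity. Define

$$
Y_1=\overline{gc/\epsilon},\qquad Y_2=\overline{D_2/\epsilon},\qquad Y_3=\overline{D_3/\epsilon}.
$$

These are finite because $\overline{1/\epsilon}<\infty$. Using $\overline{D_1}=0$, $2\overline{D_2}=\dot g$ and (5) in (22), we find

$$
\dot Y_1=2Y_2,\qquad
\dot Y_2=Y_3-\eta_tY_2+g\,\overline{\delta\alpha/\epsilon},\qquad
\dot Y_3=-2\eta_tY_3+2g\,\overline{(\delta\beta+\lambda\,\delta\alpha)/\epsilon}.\tag{37}
$$

The kernel $\mathcal N$ now decays exponentially. By (21) and (28), the sources in (37) are $O(t^{-3/2})$. So are $Y_2$ and $Y_3$, and $Y_1$ has a finite limit $Y_\infty$.

On the other hand, an integration by parts in (24) gives

$$
Y_1=\frac2\eta\,Q*g+O(t^{-1/2}).\tag{38}
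$$

Since $Q$ is positive and not integrable, $g_\infty=0$. Then $g\lesssim\theta^{-1/2}$ by (28).

The functions $x\mapsto\sqrt\theta\,g(\theta x)$ are thus $O(x^{-1/2})$, with derivatives $O(x^{-3/2})$. By (27) and (38), each of their limits $g_*$ as $\theta\to\infty$ solves Abel's equation

$$
\sqrt{\frac a\pi}\int_0^x\frac{g_*(x')}{\sqrt{x-x'}}\,dx'=Y_\infty .
$$

Its unique solution is $Y_\infty/\sqrt{\pi ax}$. Consequently

$$
\sqrt t\,g(t)\to Y_\infty/\sqrt{\pi a}.\tag{39}
$$

Suppose that $Y_\infty=0$. Then $g=o(t^{-1/2})$, and

$$
\int_t^\infty y\,du=-\tfrac12\eta g(t)+o(t^{-1/2})=o(t^{-1/2}).
$$

By the window argument of Section V B, each source in (37) is a fixed, exponentially decaying kernel convolved with $y$, up to $o(t^{-3/2})$. Its integral from $t$ to infinity is therefore $o(t^{-1/2})$. Integrating the three equations (37) in reverse order gives $Y_1=o(t^{-1/2})$. But (19) implies $Y_1\gtrsim t^{-1/2}$, a contradiction.

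Hence $Y_\infty>0$, and $w$ is asymptotically proportional to $t^{-1/4}$. Equations (28) and (18) give (E) and (F).

For the correlation, fix $t/t'>1$ and scale $u$ with $t$ and $\epsilon$ with $1/t$. Equations (16) and (17) supply a dominating function. The first term in (2) then contributes asymptotically

$$
2TR_0(tt')^{1/4}\int_0^{t'}\frac{du}{\sqrt u\,(t+t'-2u)^{3/2}}=\frac{4TR_0\,t^{1/4}t'^{3/4}}{(t+t')\sqrt{t-t'}} .\tag{40}
$$

The second term in (2) pairs $\partial_uG(t,u)$ with $\partial_{u'}G(t',u')$ through the kernel $\eta\int_{|u-u'|}^\infty\mathcal N_1$. This kernel is integrable and decays exponentially, so the same domination applies. Moreover $\partial_u\Phi_{12}=\eta_u\Phi_{12}-\Phi_{11}$ and $\lambda(u)$ both tend to zero in the scaling region. The second term is therefore negligible, and (40) proves (D).

## VII. DISCUSSION

We have obtained the aging dynamics on the whole critical surface with $\gamma>0$. The saturation of the multiplier and the stationary fluctuation-dissipation theorem follow there from the equations of motion. The response is stationary at fixed lag, as found in Ref. [1]. At fixed $t/t'$ it acquires the factor $(t/t')^{1/4}$ when $T>0$, and no such factor when $T=0$.

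The zero-temperature line answers the question raised in Ref. [1], for nonzero dissipation. Restoring $\hbar$, results (A) and (C) give, at fixed $t/t'>1$,

$$
\frac{C(t,t')}{R(t,t')}\simeq\frac\hbar\pi\left(\frac{t-t'}{t+t'}\right)^{3/2}\ln t .\tag{41}
$$

This ratio contains no parameter of the model. Result (A) also excludes every scaling form $C\simeq t'^{-b}f(t/t')$ with $f$ finite and nonzero.

The logarithm has the same origin as the logarithmic spreading of a damped quantum particle at zero temperature [12]. A mode with $\epsilon\sim\eta/t$ has a zero-point variance $(\pi\eta)^{-1}\ln t$ in equilibrium, but it starts with a variance of order one. Equation (35) is the memory of this mismatch.

The proofs use the density of modes only through its bounded support and its edge behavior $\rho\propto\sqrt\epsilon\,[1+O(\epsilon)]$. They therefore also cover the nearest-neighbor quantum spherical ferromagnet on the cubic lattice, with $R_0$ defined by $P(\tau)\simeq\eta R_0\tau^{-3/2}$. Equation (41) is unchanged.

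Several questions remain. Our estimates are not uniform as $\gamma\to0$, so they do not describe the dissipationless endpoint of the critical line. They are also not uniform as $T\to0$, and the crossover from (A) to (D) is still to be found. Finally, all long-time limits were taken after $N\to\infty$.
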